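# The phase space of the universal minimal flow beyond countable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the universal minimal flow M(G), up to homeomorphism, for two classes of groups. If G is a discrete nilpotent group of cardinality ℵ₁, then M(G) is the Gleason cover of the Cantor cube of weight 2^{ℵ₁}. If G is a totally disconnected locally compact Polish group that is neither compact nor discrete, then M(G) is homeomorphic to M(ℤ) × 2^ℕ. The second result solves a problem of Bartošová. Both proofs construct well-ordered systems of skeletal maps.

## 1. Introduction

A *G-flow* is a continuous action of G on a nonempty compact Hausdorff space. The *universal minimal flow* M(G) is the minimal flow that maps onto every minimal G-flow. We study the problem of identifying its underlying space.

Write ℂ_κ for the regular open algebra RO(2^κ). Its Stone space E(κ) is the Gleason cover of 2^κ. Two compact spaces are *co-absolute* if their regular open algebras are isomorphic. Put 𝔠 = 2^{ℵ₀}.

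### Previous results

* Balcar and Błaszczyk [BB] proved that every infinite minimal flow of a countable group is co-absolute with a Cantor cube. Bandlow [Ban] extended this to ω-bounded topological groups. A discrete group is ω-bounded only if it is countable.
* Balcar and Franěk [BF] studied the problem for arbitrary discrete semigroups and reduced commutative semigroups to abelian groups.
* For countably infinite G, the space M(G) is E(𝔠). This is due to Turek [T] for abelian groups, and to Glasner, Tsankov, Weiss and Zucker [GTWZ] in general.
* Bartošová [Bar] treated totally disconnected locally compact (t.d.l.c.) Polish groups having a compact open **normal** subgroup. She showed that M(G) is then homeomorphic to a finite set, 2^ℕ, M(ℤ) or M(ℤ) × 2^ℕ. In [Bar, §6] she asks whether this holds for all t.d.l.c. Polish groups, and singles out the automorphism groups of regular trees.

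To my knowledge, the space M(G) has not previously been identified for any uncountable discrete group.

### New results

Consider the following condition on a discrete group.

> (∗) G is the union of a continuous nondecreasing chain (G_ξ)_{ξ<ω₁} of countable subnormal subgroups.

Every subgroup of a nilpotent group is subnormal, so all nilpotent groups of cardinality at most ℵ₁ satisfy (∗). So do all groups of cardinality at most ℵ₁ with countable conjugacy classes, such as direct sums of ℵ₁ countable groups.

**Theorem A.** *Let G be a discrete group satisfying (∗).*

1. *Every infinite minimal G-flow is co-absolute with a Cantor cube.*
2. *If G/[G,G] is uncountable, then M(G) is homeomorphic to E(2^{ℵ₁}). In particular, this holds for every abelian or nilpotent group of cardinality ℵ₁.*

The proof is in ZFC. For a nilpotent group G of cardinality ℵ₁, it follows that M(G) and M(ℤ) are homeomorphic exactly when 2^{ℵ₀} = 2^{ℵ₁}. Under the continuum hypothesis, the theorem covers the discrete group of real numbers.

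**Theorem B.** *Let G be a non-compact t.d.l.c. Polish group and K any compact open subgroup. Then M(G) is homeomorphic to K × E(𝔠). In particular, if G is not discrete, then M(G) is homeomorphic to M(ℤ) × 2^ℕ.*

Since M(G) = G for compact G, this answers Bartošová's classification problem completely and affirmatively. The proof does not use [GTWZ].

### Method

We follow the scheme of Kucharski, Plewik and Valov [KPV]. One closes off countable sets of coordinates until they are "admissible" and shows that the resulting maps and their diagonal products are skeletal. One then arranges these maps in a continuous system with metrizable kernels, to which Shapiro's theorem applies.

For a countable group, the factor maps already provide such a system. For an uncountable group, a single clopen set can generate a non-metrizable factor. It is also not enough to find many skeletal maps onto metrizable spaces. The π-weight in Theorem A(2) is at least ℵ₂, and at that size such maps do not force co-absoluteness with a cube [KS, BJZ].

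The main new step is Proposition 7: the diagonal product of a zero-dimensional factor map, of any weight, with a map admissible for that factor is skeletal. This holds although the product need not be G-equivariant.

## 2. Preliminaries

A continuous surjection of compact spaces is *skeletal* if the image of every nonempty open set has nonempty interior. Such maps do not increase π-weight.

Let X be a zero-dimensional compact space and B = Clop(X). For a subalgebra A ⊆ B, let X_A be its Stone space and π_A: X → X_A the natural map. We also regard elements of A as clopen subsets of X_A. We write A ∨ C for the algebra generated by A and C. The map π_{A∨C} is the diagonal product of π_A and π_C.

A subalgebra A is *regular* in B if its maximal antichains remain maximal in B. Equivalently, π_A is skeletal. We use these standard facts [BJZ, §2]:

* Regularity is transitive.
* If A ⊆ A′ ⊆ B and A is regular in B, then A is regular in A′.
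* If every b ∈ B has a least upper bound in A, then A is regular in B.

The *density* of a Boolean algebra is the π-weight of its Stone space. The next statement is the Boolean form of Shapiro's theorem. It is [Ko, Theorem 0.3] and is also quoted in the introduction of [KS].

**Fact 1.** *Suppose D is the union of a continuous well-ordered chain (D_α) in which D₀ is countable, D_α is regular in D_{α+1}, and D_{α+1} is countably generated over D_α. Then the completion of D is a product of at most countably many algebras ℂ_λ, with each λ infinite or zero.*

Suppose in addition that D has the same infinite density κ below every nonzero element. Then all the factors are ℂ_κ, and so the completion is itself ℂ_κ.

We also use standard properties of M(G) [E, P]. Every equivariant map from a minimal flow onto M(G) is an isomorphism. Consequently:

* every minimal subset of M(G) × M(G) is the graph of an automorphism of M(G);
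* M(G) is an equivariant retract of the greatest ambit.

For discrete G, the greatest ambit is βG. Hence M(G) is extremally disconnected and has weight at most 2^{|G|}.

Finally, in any minimal flow, finitely many translates of each nonempty open set cover the space. So an infinite minimal flow has no isolated points, and all its nonempty open sets have the same π-weight.

## 3. A criterion for a map to be skeletal

Groups in this section are discrete. An equivariant surjection f: Z → Y of L-flows is *L-irreducible* if no proper closed L-invariant subset of Z maps onto Y. This is dual to the familiar notion of an equivariant essential extension. Every equivariant map between minimal L-flows is L-irreducible.

**Lemma 2.** *Every L-irreducible map f: Z → Y is skeletal.*

*Proof.* Given a nonempty open U ⊆ Z, choose a nonempty open V with cl V ⊆ U. The proper closed invariant set Z ∖ LV misses some fibre f⁻¹(y). Finitely many translates l₁V, …, lₙV cover this fibre. Since f is closed, they cover f⁻¹(O) for some neighbourhood O of y.

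Thus the finitely many closed sets lᵢf(cl V) cover O. One of them has nonempty interior, and hence so does f(U). ∎

In particular, every invariant subalgebra of the clopen algebra of a zero-dimensional minimal flow is regular.

**Lemma 3.** *Let f: X → Y be N-irreducible and let L be subnormal in N. Then the closed L-invariant sets F ⊆ X for which f|F: F → Y is L-irreducible have dense union in X.*

*Proof.* Such sets exist by compactness and Zorn's lemma. If L is normal, N permutes them. The closure of their union is then N-invariant and maps onto Y, so it equals X.

In general, take a series L = L₀ ⊲ L₁ ⊲ … ⊲ Lₙ = N and use induction on n. The closed sets that are L₁-irreducible over Y have dense union in X. Apply the normal case inside each of them. ∎

Taking Y to be a point gives:

**Corollary 4.** *If L is subnormal in N, then the L-minimal subsets of a minimal N-flow have dense union.*

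**Lemma 5.** *Let f: X → Y be an equivariant map of minimal N-flows and let L be subnormal in N. Suppose f = v∘u, where u: X → Z and v: Z → Y are surjective maps of L-flows. If v is L-irreducible, then u is skeletal.*

*Proof.* Let U ⊆ X be nonempty and open. By Lemma 3, U meets a closed L-invariant set F that is L-irreducible over Y. The closed invariant set u(F) maps onto Y, so u(F) = Z.

Any subset of F mapping onto Z also maps onto Y. Hence u|F: F → Z is L-irreducible. By Lemma 2, u(U ∩ F) has nonempty interior in Z. ∎

## 4. Proof of Theorem A

Fix G and a chain (G_ξ) as in (∗). Put X = M(G) and B = Clop(X). The algebra B is complete.

### 4.1. The countable chain condition

Let 𝒲 be a maximal antichain in B. Closing off in countably many steps, we find a countable subalgebra A and a group H = G_ξ such that:

* A is H-invariant;
* finitely many H-translates of each nonzero a ∈ A cover X;
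* each nonzero a ∈ A meets a member of 𝒲 ∩ A.

Then X_A is a minimal H-flow. Lemma 5, with Y a point, shows that A is regular in B. The antichain 𝒲 ∩ A is maximal in A, and therefore in B. Hence 𝒲 ⊆ A, and B satisfies the countable chain condition.

### 4.2. Admissible triples

Fix a G-invariant subalgebra C ⊆ B, of any size. Let Γ be the group of automorphisms γ of the G-flow X satisfying π_C∘γ = π_C. Define

C* = {b ∈ B : γb = b for all γ ∈ Γ}.

This is a G-invariant subalgebra containing C. For b ∈ B put

b* = cl ⋃_{γ∈Γ} γb.

Since X is extremally disconnected, b* belongs to C*. By the countable chain condition, countably many of the sets γb already have dense union in b*.

The next lemma says that X_{C*} → X_C is a proximal extension. The argument comes from Ellis's Galois theory of minimal flows [E].

**Lemma 6.** *For every finite P ⊆ C\* there is a finite set T_P ⊆ G with the following property. Whenever π_C(x) = π_C(x′), there is g ∈ T_P such that gx and gx′ belong to the same members of P.*

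*Proof.* Let R = {(x,x′) : π_C(x) = π_C(x′)}. Let V be the clopen set of pairs whose coordinates belong to the same members of P.

If the closed invariant set R ∖ GV were nonempty, it would contain a minimal set. That set would be the graph of an automorphism γ, and γ ∈ Γ because the graph lies in R. But γ fixes every member of P, so its graph lies in V, a contradiction.

Thus R ⊆ GV, and compactness gives T_P. ∎

Fix such a set T_P for every P. Consider triples (A,H,Δ) in which A is a countable subalgebra of B, H is one of the groups G_ξ, and Δ is a countable subgroup of Γ. Call such a triple *C-admissible* if:

- (a) A is invariant under H and Δ;
- (b) finitely many H-translates of each nonzero a ∈ A cover X;
- (c) for each a ∈ A, we have a* ∈ A, and ⋃_{δ∈Δ} δa is dense in a*;
- (d) T_P ⊆ H for every finite P ⊆ A ∩ C*.

Each condition requires only countably many witnesses. So any given countable subsets of B, G and Γ are contained in the components of a C-admissible triple. We may also require A to be closed under a prescribed function B → B. The union of a countable increasing chain of C-admissible triples is C-admissible.

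**Proposition 7.** *If (A,H,Δ) is C-admissible, then A ∨ C is regular in B.*

*Proof.* Put

Z = X_{A∨C},  Z* = X_{(A∩C*)∨C},  Y = X_C.

We have H-equivariant surjections X → Z → Z* → Y. The group L = H × Δ acts on X, Z and Y, with Δ acting trivially on Y.

By Corollary 4, the H-minimal subsets of X have dense union. The same therefore holds in Z*.

*Step 1: the map Z\* → Y is H-irreducible.*

Let F ⊆ Z* be a closed H-invariant set mapping onto Y, and let S ⊆ Z* be H-minimal. Suppose S ∩ F = ∅. Choose a clopen set b containing S and disjoint from F. It is a Boolean combination of elements of C and of a finite set P ⊆ A ∩ C*.

Choose z ∈ S and z′ ∈ F over the same point of Y. Apply Lemma 6 to lifts of these points in X. By (d), we obtain h ∈ H such that hz and hz′ belong to the same members of P. They also belong to the same members of C, since C is invariant.

Hence b does not separate hz from hz′. This is impossible, because hz ∈ S and hz′ ∈ F.

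So F meets, and therefore contains, every H-minimal subset of Z*. These have dense union, so F = Z*.

*Step 2: the map Z → Y is L-irreducible.*

Let F ⊆ Z be a closed L-invariant set mapping onto Y. By Step 1, F maps onto Z*. It suffices to show that F meets every nonempty set a ∩ c with a ∈ A and c ∈ C, since these sets form a base of Z.

The set a* ∩ c is a nonempty clopen subset of Z*, so it meets an H-minimal set S* ⊆ Z*. Choose an H-minimal subset S of F lying over S*. Then S maps onto S*, so

U = S ∩ a* ∩ c

is a nonempty open subset of S.

By (b), X_A is a minimal H-flow. The natural map S → X_A is therefore onto, and it is skeletal by Lemma 2. So the image of U contains some nonzero a′ ∈ A. Since a* ∈ A, we have a′ ⊆ a*.

By (c), there is δ ∈ Δ with a′ ∩ δa ≠ ∅. Since δa ∈ A, some z ∈ U belongs to δa. Now δ preserves both F and c, so δ⁻¹z ∈ F ∩ a ∩ c, as required.

*Step 3.* The group N = G × Δ acts minimally on X, the map X → Y is N-equivariant, and L is subnormal in N. By Step 2 and Lemma 5, the map X → Z is skeletal. ∎

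### 4.3. Proof of Theorem A(1)

Let W be an infinite minimal G-flow and f: X → W a factor map. Since f is skeletal, U ↦ cl f⁻¹(U) identifies RO(W) with a complete G-invariant subalgebra D of B.

For b ∈ B, let p(b) be the least element of D containing b. The map p preserves finite unions, and p(b ∩ c) = p(b) ∩ c for c ∈ D.

**Claim.** *Let C ⊆ D be a G-invariant subalgebra and let d ∈ D. There is a continuous chain (D_ξ)_{ξ≤ω₁} of regular subalgebras of D such that D₀ = C, each D_{ξ+1} is countably generated over D_ξ, and D_{ω₁} is G-invariant and contains d.*

Choose a continuous increasing chain of C-admissible triples (A_ξ,H_ξ,Δ_ξ), for 0 < ξ < ω₁, such that

d ∈ A₁,  p(A_ξ) ⊆ A_ξ,  ⋃_ξ H_ξ = G.

Put D₀ = C and D_ξ = (A_ξ ∩ D) ∨ C for 0 < ξ < ω₁. Let D_{ω₁} be the union. This chain is continuous and has countably generated steps.

Every element of A_ξ ∨ C is a finite union of sets a ∩ c with a ∈ A_ξ and c ∈ C. Hence p maps A_ξ ∨ C into D_ξ, so D_ξ is regular in A_ξ ∨ C. By Proposition 7, it is regular in B, and therefore in D.

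Each g ∈ G preserves D_ξ for all sufficiently large ξ < ω₁, so D_{ω₁} is G-invariant. The algebras D₀ and D_{ω₁} are regular by Lemma 2. This proves the claim.

Now well-order D. Starting from {0,1}, apply the claim successively to each d ∈ D, using the last algebra obtained as the next C. At limit stages take unions, which are again G-invariant.

Concatenating these chains gives a chain for D satisfying the hypotheses of Fact 1. Below every nonzero element, D has density κ, the π-weight of W. Thus RO(W) ≅ ℂ_κ. ∎

### 4.4. Proof of Theorem A(2)

The space X is extremally disconnected. By part (1), it suffices to show that its π-weight is 2^{ℵ₁}. The upper bound holds because |G| ≤ ℵ₁.

The abelian group G/[G,G] has cardinality ℵ₁, so by Kakutani's theorem it has 2^{ℵ₁} characters. Its Bohr compactification therefore has weight 2^{ℵ₁}. Weight and π-weight agree for topological groups. This compactification is a minimal G-flow, and hence a skeletal image of X. This gives the lower bound.

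Finally, each lower central quotient of a group is a quotient of a tensor power of its abelianization. So an uncountable nilpotent group has uncountable abelianization. ∎

## 5. Proof of Theorem B

We use three further published results.

* **Gleason [Gl].** A continuous surjection from a compact space onto an extremally disconnected compact space has a continuous section.
* **Veech [V].** A locally compact group acts freely on its universal minimal flow.
* **Sullivan, Weiss and Wright [SWW].** Let a countable group act by homeomorphisms, with a dense orbit, on a perfect Polish space. Let Σ = ⊕_ℕ ℤ/2 act on 2^ℕ by translation. Then there are invariant dense G_δ subsets of the two spaces and a homeomorphism between them carrying orbits onto orbits.

Fix G and K as in Theorem B, and put X = M(G).

### 5.1. Splitting off K

The greatest ambit of G is the Stone space of the algebra

𝓛 = {S ⊆ G : VS = S for some open subgroup V}.

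Thus X is zero-dimensional, and B = Clop(X) is an equivariant retract of 𝓛. Every element of B has an open stabilizer, and hence a countable orbit.

The algebra B^K of K-invariant elements is a retract of 𝓛^K, which is the power set of the countable set K\G. Therefore B^K is complete and has cardinality at most 𝔠. Its Stone space is the orbit space X/K.

By Gleason's theorem, X → X/K has a continuous section s. By Veech's theorem, (k,e) ↦ ks(e) is a continuous bijection, and so

X ≅ K × X/K.  (1)

This splitting follows [Bar], with Gleason's theorem supplying the section. It remains to prove that B^K ≅ ℂ_𝔠.

Let ρ: X → K be the first coordinate in (1), so that ρ(kx) = kρ(x) for k ∈ K. Put q(x) = ρ(x)⁻¹x. Then q(kx) = q(x).

### 5.2. A skeletal system for X/K

Define r: B → B^K by r(b) = q⁻¹(b). This is a Boolean homomorphism fixing B^K pointwise.

Let A ⊆ B be a G-invariant subalgebra containing ρ⁻¹(Clop K). If b ∈ A is fixed by the open normal subgroup V of K, then

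r(b) = ⋃_{kV∈K/V} (ρ⁻¹(kV) ∩ kb) ∈ A.

Hence r(A) = A ∩ B^K.

For b ∈ A, the set Kb is a finite union of translates of b. It is the least element of r(A) above b, so r(A) is regular in A. By Lemma 2, A is regular in B. Thus r(A) is regular in B, and so in B^K.

Start with a countable invariant algebra A₀ containing ρ⁻¹(Clop K). Adjoin one orbit at a time to obtain a continuous chain (A_α) with union B. Since orbits are countable and r is a homomorphism, the chain (r(A_α)) satisfies the hypotheses of Fact 1 and has union B^K.

It now suffices to prove the following.

**Proposition 8.** *The group G has a minimal flow of π-weight 𝔠.*

Indeed, Lemma 2 then shows that X has π-weight at least 𝔠, and so does each nonempty open subset. For nonzero b ∈ B^K, we have b ≅ K × b/K with K metrizable. Hence B^K has density at least 𝔠 below b. Since |B^K| ≤ 𝔠, Fact 1 gives B^K ≅ ℂ_𝔠.

### 5.3. Proof of Proposition 8

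*A free metrizable factor.* For each g ≠ 1, freeness and compactness give a finite clopen partition of X such that gb ∩ b = ∅ for every piece b. The same partition works for all elements in a neighbourhood of g. Countably many such neighbourhoods cover G ∖ {1}.

So there is a countable invariant algebra A ⊇ A₀ such that G acts freely on Y = X_A. The maps ρ and q descend to Y. Put Ω = ρ⁻¹(1) ⊆ Y. Then Y ≅ K × Ω, and q is the projection onto Ω.

The space Ω has no isolated point. If ω were isolated, finitely many translates of the open set Kω would cover Y. Freeness would then make G a finite union of cosets of K, contrary to non-compactness. Hence Ω is a Cantor set.

*The orbit relation on Ω.* Let R be the restriction to Ω of the G-orbit equivalence relation. Its classes q(Gω) are dense. Choose representatives gᵢ, for i ∈ ℕ, of the cosets Kg, and put fᵢ(ω) = q(gᵢω). Then R is the union of the graphs of the maps fᵢ.

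Each fᵢ is open. Indeed, with V = K ∩ gᵢ⁻¹Kgᵢ, we have fᵢ(U) = q(gᵢVU) for every open U ⊆ Ω.

Each fᵢ is also locally injective. If fᵢ(ω) = fᵢ(ω′) and ω ≠ ω′, then ω′ = tω for some t in the compact set gᵢ⁻¹Kgᵢ ∖ K. By freeness, this cannot happen for two points of a sufficiently small neighbourhood of any given point.

For each i and each clopen U ⊆ Ω such that fᵢ is injective on U and fᵢ(U) ∩ U = ∅, take the involution that exchanges U and fᵢ(U) by means of fᵢ and fixes all other points. These involutions generate a countable group of homeomorphisms whose orbit relation is R.

By [SWW], we may identify an R-invariant dense G_δ set Ω₀ ⊆ Ω with a Σ-invariant dense G_δ subset of 2^ℕ, so that the R-classes are the Σ-orbits.

For each i, the closed sets {ω ∈ Ω₀ : fᵢ(ω) = ω + σ}, for σ ∈ Σ, cover Ω₀. By Baire's theorem, their interiors have dense union Oᵢ. Replace Ω₀ by ⋂_{i,σ}(Oᵢ + σ). Then every function ω ↦ fᵢ(ω) − ω ∈ Σ is locally constant.

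Put Y₀ = q⁻¹(Ω₀), a dense G-invariant subset of Y, and define the cocycle

c(g,y) = q(gy) − q(y) ∈ Σ.

If gρ(y) ∈ Kgᵢ, then c(g,y) = fᵢ(q(y)) − q(y). Thus c is locally constant on G × Y₀.

*A skew product.* The compact group Λ = (ℤ/2)^𝔠 is separable. Let (eₙ) be the standard basis of Σ. Choose a homomorphism φ: Σ → Λ such that the sequence φ(eₙ) lists each point of a countable dense set infinitely often.

Let G act on P = Y₀ × Λ by

g(y,λ) = (gy, λ + φ(c(g,y))).

This is a continuous action, and elements of K leave the second coordinate unchanged.

We claim that finitely many translates of any nonempty open O ⊆ P cover P. Using finitely many translates by K, we may assume that

O = q⁻¹(U) × W,

where W ⊆ Λ is nonempty and open, and U ⊆ Ω₀ is a nonempty cylinder depending only on coordinates below some n. Choose n₁, …, n_m ≥ n such that the sets W + φ(e_{n_j}) cover Λ.

Fix y ∈ q⁻¹(U). Since R-classes are Σ-orbits, there are h_j ∈ G with c(h_j,y) = e_{n_j}. By local constancy, y has an open neighbourhood Q in Y such that, for all y′ ∈ Q ∩ Y₀ and all j,

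q(y′) ∈ U and c(h_j,y′) = e_{n_j}.

Since n_j ≥ n, we also have q(h_jy′) ∈ U. For every λ ∈ Λ, some j satisfies λ + φ(e_{n_j}) ∈ W. Therefore

(Q ∩ Y₀) × Λ ⊆ ⋃_j h_j⁻¹O.

Finitely many translates of Q cover Y, which proves the claim.

Let 𝒜 be the algebra of clopen subsets of P having an open stabilizer in G. It is G-invariant, and its Stone space is a G-flow. By the claim, this flow is minimal.

The algebra 𝒜 contains every set (b ∩ Y₀) × W with b clopen in Y and W clopen in Λ. It is therefore a base for P, and its density is the π-weight of P. Since P is dense in Y × Λ, this π-weight is 𝔠. ∎

We have proved that X ≅ K × E(𝔠). For G = ℤ and K trivial, this gives M(ℤ) ≅ E(𝔠). If G is not discrete, then K is an infinite metrizable profinite group, and so a Cantor set. This completes the proof of Theorem B. ∎

## 6. Limits of Theorem A

The cardinality bound alone cannot replace (∗). By closing off, one obtains a subalgebra A of 𝒫(ℕ)/fin of size ℵ₁ containing an uncountable antichain, together with a group of ℵ₁ permutations of ℕ preserving A. One can arrange that each a ∈ A ∖ {0,1} is sent to its complement by some element of the group. The Stone space of A is then a minimal flow that fails the countable chain condition, so it is not co-absolute with a Cantor cube.

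Theorem A does not settle the case of abelian groups of cardinality at least ℵ₂. Proposition 7 holds for nilpotent groups of every cardinality, with the same proof, if H is allowed to be any countable subgroup. The size of G matters only in §4.3, where a single chain of countable subgroups must exhaust G.
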